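\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\first}{\operatorname{first}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Sin}{S_{\mathrm{in}}}
\newcommand{\Sout}{S_{\mathrm{out}}}
\newcommand{\Rin}{R_{\mathrm{in}}}
\newcommand{\Rout}{R_{\mathrm{out}}}

\title{Exact Algorithms for Source Location\\ in Undirected and Directed Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The source location problem asks for a cheapest set of vertices from
which each vertex of a network can receive a flow equal to its demand.
In undirected graphs with arbitrary costs and demands the problem is
strongly NP-hard, and exact algorithms were known when the maximum
demand $\Delta$ is at most $3$. We give a randomized algorithm that runs
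in $2^{O(\Delta)}n^{O(1)}$ time, and a deterministic algorithm that runs
in polynomial time for every fixed $\Delta$. We obtain the same bounds
in directed graphs with uniform demands. In both cases the
single-exponential dependence on $\Delta$ is optimal under the
Exponential Time Hypothesis.

For directed graphs with uniform demands and unit costs, where the
problem is polynomial, we give an algorithm that uses $O(n)$ maximum
flows. The best previous approach needs $O(n^2)$ rooted minimum cut
computations. The improvement comes from a structural fact that appears
to be new: the vertex order obtained by comparing the maximum flow from
$u$ to $v$ with the maximum flow from $v$ to $u$ makes a greedy
algorithm optimal.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a graph, directed or undirected, with $n$ vertices, $m$
edges and nonnegative integer capacities. For $S\subseteq V$ and
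$v\in V$, let $\lambda(S,v)$ be the value of a maximum flow from $S$ to
$v$, with $\lambda(S,v)=\infty$ if $v\in S$. Each vertex $v$ has an
integer \emph{demand} $d(v)\ge 0$ and a \emph{cost} $w(v)\geq 0$. A set
$S$ is \emph{feasible} if $\lambda(S,v)\ge d(v)$ for every $v$. The
\emph{source location problem} is to find a feasible set of minimum
cost. We write $\Delta$ for the maximum demand. With unit capacities,
feasibility says that $v$ remains reachable from a source after any
$d(v)-1$ edges fail. Thus source location is the design version of
rooted edge connectivity, in which we get to choose the roots.

Table~\ref{tab} lists the known exact algorithms. The difficulty of the
problem depends on whether the graph is directed, and on whether the
costs and the demands are uniform.

\paragraph{Undirected graphs:}
The problem is polynomial if either the costs or the demands are uniform
\cite{tamura,arata}. Arata, Iwata, Makino and Fujishige \cite{arata}
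solve the first case with $O(n)$ maximum flows and the second in
$O(n(m+n\log n))$ time. They also show that the general case is weakly
NP-hard. Sakashita, Makino and Fujishige \cite{smf} proved that it is
strongly NP-hard, and that the best approximation ratio is logarithmic.
These reductions use large demands, whereas in questions of fault
tolerance the demands are small. Kortsarz and Nutov \cite{kn} gave an
$O(n\Delta^3)$ time algorithm for trees and derived from it a linear time
algorithm for all graphs when $\Delta\le 3$. To our knowledge the
complexity has remained open for every fixed $\Delta\ge4$. We show that
all of these cases are polynomial, with an exponent that is independent
of $\Delta$ if randomization is allowed.\footnote{Throughout, $n^{O(1)}$
also hides factors polynomial in the bit length of the input. The
randomized algorithms are Monte Carlo and fail with probability
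$2^{-\Omega(n)}$.}

\begin{theorem}\label{thm:undirected}
Source location in undirected graphs, with arbitrary costs and demands,
can be solved in $2^{O(\Delta)}n^{O(1)}$ randomized time and in
$n^{O(\Delta)}$ deterministic time.
\end{theorem}

\paragraph{Directed graphs:}
In directed graphs, demands in $\{0,1\}$ already encode set cover: draw
an arc from each set to each of its elements, and give demand $1$ to the
elements. The literature therefore concentrates on uniform demands, and
it imposes them in both directions. A set $S$ is a
\emph{$(k,\ell)$-source} if $\lambda(S,v)\ge k$ and
$\lambda(v,S)\ge \ell$ for every $v$. Finding a cheapest
$(k,\ell)$-source is NP-hard when $k$ is part of the input \cite{smf},
and we are not aware of a previous polynomial algorithm for general fixed
$k$ and $\ell$.

\begin{theorem}\label{thm:directed}
A minimum cost $(k,\ell)$-source of a directed graph can be found in
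$2^{O(k+\ell)}n^{O(1)}$ randomized time and in $n^{O(k+\ell)}$
deterministic time.
\end{theorem}

For unit costs, Ito et al.\ \cite{ito} proved a min--max theorem and gave
a polynomial algorithm for fixed $k$ and $\ell$. Polynomial algorithms
for all $k$ and $\ell$ were found by B\'ar\'asz, Becker and Frank
\cite{bbf} and by van den Heuvel and Johnson \cite{vdhj}. The latter uses
$O(n^3)$ feasibility tests. The former computes a certain partition of
$V-s$ for every vertex $s$, which takes $O(n^2)$ rooted minimum cut
computations in all. This is $O(n^3m\log(n^2/m))$ time with the algorithm
of Hao and Orlin \cite{ho}, and $n^2m^{1+o(1)}$ randomized time with the
recent algorithm of Fleischmann, Li, Saranurak and Wang \cite{flsw}. We
save a further factor of $n$, and so match the bound of \cite{arata} for
undirected graphs.

\begin{theorem}\label{thm:unit}
A minimum cardinality $(k,\ell)$-source of a directed graph can be found
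deterministically with at most $10n$ maximum flow computations and
$O(nm+n^2\log n)$ additional time.
\end{theorem}

Each flow is computed in $G$ or its reverse, with one vertex set
contracted. For connected graphs with polynomially bounded capacities the
running time is $nm^{1+o(1)}$ by \cite{brand}. The theorem also holds for
real capacities, where \cite{orlin} gives $O(n^2m)$ time.

\begin{table}[t]
\centering\small
\begin{tabular}{lllll}
\toprule
Graph & Demands & Costs & Running time & Reference\\
\midrule
undirected & any & unit & $O(n)$ maximum flows & \cite{arata}\\
undirected & uniform & any & $O(n(m+n\log n))$ & \cite{arata}\\
tree & any & any & $O(n\Delta^3)$ & \cite{kn}\\
undirected & $\Delta\le3$ & any & linear & \cite{kn}\\
undirected & any & any & $2^{O(\Delta)}n^{O(1)}$, randomized & Theorem~\ref{thm:undirected}\\
\midrule
directed & $(k,\ell)$ & unit & $O(n^3)$ feasibility tests & \cite{vdhj}\\
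directed & $(k,\ell)$ & unit & $O(n^2)$ rooted minimum cuts & \cite{bbf}\\
directed & $(k,\ell)$ & unit & $O(n)$ maximum flows & Theorem~\ref{thm:unit}\\
directed & $(k,\ell)$ & any & $2^{O(k+\ell)}n^{O(1)}$, randomized & Theorem~\ref{thm:directed}\\
\bottomrule
\end{tabular}
\caption{Exact algorithms for source location.}\label{tab}
\end{table}

\paragraph{Lower bounds:}
The exponents in Theorems~\ref{thm:undirected} and~\ref{thm:directed}
have the right order of growth.

\begin{theorem}\label{thm:lower}
Under the randomized Exponential Time Hypothesis, there is no
$2^{o(\Delta)}n^{O(1)}$ time algorithm for undirected source location,
and no $2^{o(k)}n^{O(1)}$ time algorithm for a minimum cost
$(k,0)$-source.
\end{theorem}

We do not know whether the single-exponential algorithms can be
derandomized, or whether $o(n)$ flows suffice in Theorem~\ref{thm:unit}.

\subsection{Key ideas}

A set is feasible exactly when it meets every \emph{deficient} set, that
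is, every set whose entering capacity is less than the demand of one of
its vertices. In the cases we consider, there is a tree on $V$ in which
every minimal deficient set is connected. This suggests dynamic
programming, but the tree does not bound the interaction between its
parts in any obvious way. It need not be a subgraph of $G$, many edges of
$G$ may leave a subtree, and many minimal deficient sets may pass through
one vertex. Indeed, finding a cheapest hitting set for subtrees of a star
is as hard as set cover.

Our first observation is that the sets passing through a vertex $v$ never
need to be examined one at a time. We attach a new sink to $\Delta$
suitably chosen ancestors of $v$. Every feasible solution sends $\Delta$
units of flow to this sink, and every set of sources that does so meets
all the minimal deficient sets through $v$. Hence we may replace one
partial solution below $v$ by another whenever this single flow value is
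preserved. The flow value is the rank function of a linear matroid of
rank $\Delta$, and so $2^\Delta$ partial solutions are enough.

Our second observation concerns the tree itself. In undirected graphs it
can be read off from the order of the demands. In directed graphs with
uniform demands no order is given, and the algorithm of \cite{bbf} spends
its time searching for the tree. We show that the right order places $u$
before $v$ whenever $u$ can send more flow to $v$ than $v$ can send to
$u$. This order costs $2n$ flows to compute. Once it is known, the unit
cost problem is solved by deleting vertices greedily.

\paragraph{Related techniques.}
The existence of the tree is due to Ito et al.\ \cite{ito} and B\'ar\'asz
et al.\ \cite{bbf} for directed graphs, and to Sakashita, Makino,
Nagamochi and Fujishige \cite{smnf} for undirected graphs. We construct
it from scratch in the form that we need. Solid sets and their uncrossing
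properties are from \cite{bbf}. Greedy deletion in order of demand is the
undirected algorithm of \cite{arata}. Our pruning step is the method of
representative families in linear matroids \cite{lovasz,marx,flps}, which
Kratsch and Wahlstr\"om \cite{kw} applied to cut problems. Our procedure
for computing the order is a variant of the ancestor tree of Cheng and Hu
\cite{ch}. The main new ingredients are Lemma~\ref{lem:certificate} and
Lemma~\ref{lem:order}.

\section{Undirected source location}

This section proves Theorem~\ref{thm:undirected}. Sections
\ref{sec:certificate}--\ref{sec:dp} give an algorithm for any instance,
directed or not, that comes with a suitable tree. Section~\ref{sec:trees}
shows how to obtain such a tree from a vertex order, and
Section~\ref{sec:undirected} supplies the order for undirected graphs.

We treat an undirected edge as two opposite arcs. Let $\rho(X)$ be the
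total capacity of the arcs entering $X$. This function is submodular. For
$v\in W\subseteq V$, the minimizers of $\rho$ among the sets $X$ with
$v\in X\subseteq W$ therefore include a unique minimal one. We denote it
by $M(v,W)$. One maximum flow computation finds it.

A nonempty set $X$ is \emph{deficient} if
$\rho(X)<\max_{v\in X}d(v)$. A \emph{core} is an inclusionwise minimal
deficient set. By the max-flow min-cut theorem, $S$ is feasible if and
only if it meets every deficient set, or equivalently every core. We
assume $\Delta\geq1$. A \emph{guide tree} is a rooted tree on the vertex
set $V$ such that every core induces a subtree and no vertex has a larger
demand than its parent. Its root has demand $\Delta$.

\subsection{The Certificate Lemma}\label{sec:certificate}

Fix a guide tree and a vertex $v$. For $j=1,\dots,\Delta$, let $a_j$ be
the lowest ancestor of $v$ with demand at least $j$, where $v$ counts as
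its own ancestor. The $a_j$ need not be distinct. Add to $G$ a new vertex
$t$ and, for each $j$, an arc of capacity $1$ from $a_j$ to $t$. Let
$f_v(S)\le\Delta$ be the value of a maximum flow from $S$ to $t$. The
next lemma says that the condition $f_v(S)=\Delta$ is weak enough to hold
for all solutions, and strong enough to take care of all cores at $v$.

\begin{lemma}\label{lem:certificate}
For every $v\in V$ and $S\subseteq V$ the following hold.
\begin{enumerate}
\item If $S$ is feasible, then $f_v(S)=\Delta$.
\item If $f_v(S)=\Delta$, then $S$ meets every core that contains $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the max-flow min-cut theorem,
\[
f_v(S)=\min_{X\subseteq V\setminus S}
\bigl(\rho(X)+|\{j: a_j\notin X\}|\bigr).
\]
Suppose $S$ is feasible and $X\subseteq V\setminus S$. Let $j$ be the
largest index with $a_j\in X$, or $0$ if there is none. The second term
is at least $\Delta-j$. If $j\ge1$, then feasibility gives
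$\rho(X)\ge d(a_j)\ge j$. This proves the first claim.

Now let $X$ be a core that contains $v$ and misses $S$. Let $x$ be the
top vertex of the subtree $X$ and let $j=d(x)$. This is the largest
demand in $X$, so $\rho(X)<j$. The vertices $a_1,\dots,a_j$ lie on the
tree path from $v$ to $x$, and this path is contained in $X$. Hence
$f_v(S)\le\rho(X)+\Delta-j<\Delta$.
\end{proof}

\subsection{Pruning a family of partial solutions}

Let $\F$ be a family of subsets of $V$. A subfamily $\F'$
\emph{represents $\F$ at $v$} if, for all $R\in\F$ and $Q\subseteq V$
with $f_v(R\cup Q)=\Delta$, there is an $R'\in\F'$ with $w(R')\le w(R)$
and $f_v(R'\cup Q)=\Delta$.

To find a small representing family we use the following theorem of Marx
\cite{marx}. Given a directed graph with vertex sets $A$ and $B$, the
subsets of $A$ that can be linked to $B$ by vertex-disjoint paths are the
independent sets of a matroid, called a \emph{gammoid}. A matrix over a
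finite field that represents this matroid can be computed, with failure
probability at most $2^{-p}$, in time polynomial in $p$ and the size of
the graph.

\begin{lemma}\label{lem:prune}
A subfamily of size at most $2^\Delta$ that represents $\F$ at $v$ can be
computed in $|\F|\,2^{O(\Delta)}n^{O(1)}$ time, with failure probability
at most $2^{-2n}$. One of size at most $(n+1)^\Delta$ can be computed
deterministically in $|\F|\,n^{O(\Delta)}$ time.
\end{lemma}

\begin{proof}
In the network that defines $f_v$, replace each arc of capacity $c$ by
$\min\{c,\Delta\}$ parallel unit arcs. This does not change $f_v$. For
each pair $(u,i)\in V\times[\Delta]$, add an arc into $u$ from a new
vertex. In the line digraph, consider the gammoid in which these new arcs
are linked to the $\Delta$ arcs entering $t$. By the integrality of
flows, the rank of $S\times[\Delta]$ is $f_v(S)$. Since $f_v(V)=\Delta$,
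we can compute a representing matrix with $\Delta$ rows.

For each $R\in\F$, choose a basis $B_R$ of the columns
$R\times[\Delta]$. If $|B_R|=q$, let $\mu_R$ be the vector of all
$\binom{\Delta}{q}$ minors of order $q$ of $B_R$. (For $q=0$ this is the
scalar $1$.) For each $q$ separately, scan the sets in order of
nondecreasing cost, and keep $R$ if $\mu_R$ is not in the span of the
vectors already kept. At most $\sum_q\binom{\Delta}{q}=2^\Delta$ sets are
kept.

Suppose $f_v(R\cup Q)=\Delta$. Then $B_R$ extends to a nonsingular matrix
$[B_R\mid C]$, where $C$ consists of columns from $Q\times[\Delta]$. By
Laplace expansion, its determinant is a linear function of $\mu_R$ whose
coefficients depend only on $C$. The vector $\mu_R$ is a linear
combination of vectors $\mu_{R'}$ of kept sets with $w(R')\le w(R)$. For
one of these, $[B_{R'}\mid C]$ is nonsingular, and so
$f_v(R'\cup Q)=\Delta$.

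For the deterministic version, enumerate the sets $Q$ with at most
$\Delta$ vertices. For each, keep a cheapest $R\in\F$ with
$f_v(R\cup Q)=\Delta$, if there is one. Larger sets $Q$ need not be
considered, since an integral flow of value $\Delta$ uses at most
$\Delta$ sources.
\end{proof}

\subsection{Dynamic programming on a guide tree}\label{sec:dp}

Let $U\subseteq V$. A set $R\subseteq U$ is \emph{valid for $U$} if it
meets every core contained in $U$. This holds exactly when
$R\cup(V\setminus U)$ is feasible, so it can be tested with $n$ flows. A
family $\F$ of valid sets is \emph{complete for $U$} if for every
feasible $S$ there is an $R\in\F$ such that $w(R)\le w(S\cap U)$ and
$(S\setminus U)\cup R$ is feasible.

\begin{lemma}\label{lem:dp}
Given a guide tree, source location can be solved in
$2^{O(\Delta)}n^{O(1)}$ randomized time and in $n^{O(\Delta)}$
deterministic time.
\end{lemma}

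\begin{proof}
We first show that two operations preserve completeness.

\emph{Merging.} Let $\F_1$ and $\F_2$ be complete for disjoint sets $U_1$
and $U_2$. Then the unions $R_1\cup R_2$ with $R_i\in\F_i$ that are valid
for $U_1\cup U_2$ form a complete family. To see this, take a feasible
set, replace its part in $U_1$ by a member of $\F_1$, and then replace
its part in $U_2$ by a member of $\F_2$. The result is feasible and costs
no more. Its part in $U_1\cup U_2$ is valid because it comes from a
feasible set.

\emph{Pruning.} Let $U$ consist of a vertex $v$ and the full subtrees of
some of its children. Let $\F$ be complete for $U$, and let $\F'$
represent $\F$ at $v$. We claim that $\F'$ is complete. Let $S$ be
feasible and put $Q=S\setminus U$. Some $R\in\F$ has
$w(R)\le w(S\cap U)$ and $R\cup Q$ feasible. By the first part of
Lemma~\ref{lem:certificate}, $f_v(R\cup Q)=\Delta$. So some $R'\in\F'$
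has $w(R')\le w(R)$ and $f_v(R'\cup Q)=\Delta$. We check that $R'\cup Q$
meets every core $X$. If $X\subseteq U$, then $R'$ meets $X$ because it
is valid. If $X$ is disjoint from $U$, then $Q$ meets $X$ because $S$
does. Otherwise the subtree $X$ contains a tree edge leaving $U$. Every
such edge is incident to $v$, so $v\in X$, and the second part of
Lemma~\ref{lem:certificate} applies.

The algorithm processes the tree from the leaves to the root. At $v$ it
starts with $U=\{v\}$ and the valid members of $\{\emptyset,\{v\}\}$,
which form a complete family. It merges in the families of the children
one at a time, and after each merge it prunes at $v$ by
Lemma~\ref{lem:prune}. At the root we have a complete family for $V$. Its
members are feasible, and the cheapest is optimal. There are $n-1$
merges. Each involves two families of size at most $2^\Delta$, or at most
$(n+1)^\Delta$ in the deterministic version.
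\end{proof}

\subsection{Trees from vertex orders}\label{sec:trees}

Fix a linear order on $V$, and let $\first(X)$ be the earliest vertex of
a nonempty set $X$. Let $V_{\ge v}$ consist of $v$ and all later
vertices. The order \emph{guides} a family $\cS$ of nonempty sets if any
two intersecting members $X$ and $Y$ satisfy $\first(X)\in Y$ or
$\first(Y)\in X$.

\begin{lemma}\label{lem:tree}
Suppose the order guides $\cS$. Suppose that for each $v$ we are given a
set $P_v\in\cS$ with $\first(P_v)=v$ that contains every member of $\cS$
whose first vertex is $v$. Then we can construct in polynomial time a
rooted tree on $V$ in which parents precede their children and every
member of $\cS$ induces a subtree.
\end{lemma}

\begin{proof}
The root is $\first(V)$. The parent of any other vertex $v$ is the last
vertex $u$ before $v$ with $v\in P_u$, or the root if there is no such
$u$.

Let $X\in\cS$, let $x=\first(X)$, and let $v\in X-x$. It suffices to show
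that the parent $u$ of $v$ is in $X$. Since $v\in X\subseteq P_x$, we
have $v\in P_u$, and either $u=x$ or $u$ comes after $x$. In the latter
case $P_u$ intersects $X$ and does not contain $x$. Hence
$u=\first(P_u)\in X$.
\end{proof}

\subsection{Algorithm for undirected graphs}\label{sec:undirected}

It remains to build a guide tree. Here we use that the cut function of an
undirected graph satisfies
$\rho(X)+\rho(Y)\ge\rho(X\setminus Y)+\rho(Y\setminus X)$.

\medskip\noindent\textbf{Theorem~\ref{thm:undirected}.}
\emph{Source location in undirected graphs, with arbitrary costs and
demands, can be solved in $2^{O(\Delta)}n^{O(1)}$ randomized time and in
$n^{O(\Delta)}$ deterministic time.}

\begin{proof}
Order the vertices by nonincreasing demand. Let $\cS$ consist of the
nonempty sets $X$ such that $\rho(X')>\rho(X)$ for every proper subset
$X'$ that contains $\first(X)$. Every core $X$ is in $\cS$, since such a
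subset is not deficient and thus $\rho(X')\ge d(\first(X))>\rho(X)$.

The order guides $\cS$. Indeed, if $X,Y\in\cS$ intersect and neither
contains the first vertex of the other, then
$\rho(X\setminus Y)>\rho(X)$ and $\rho(Y\setminus X)>\rho(Y)$. This
contradicts the inequality above.

Let $P_v=M(v,V_{\ge v})$, which belongs to $\cS$. If $X\in\cS$ and
$\first(X)=v$, then $\rho(X\cup P_v)\ge\rho(P_v)$. Submodularity gives
$\rho(X\cap P_v)\le\rho(X)$, and therefore $X\subseteq P_v$. Now
Lemma~\ref{lem:tree} produces a guide tree, and Lemma~\ref{lem:dp}
completes the proof.
\end{proof}

\section{Directed source location}

This section proves Theorems~\ref{thm:directed} and~\ref{thm:unit}. In
Section~\ref{sec:flow-orders} we identify an order that plays the role of
the order by demand, and in Section~\ref{sec:compute-order} we compute
it. Section~\ref{sec:unit} treats unit costs, and Section~\ref{sec:costs}
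treats arbitrary costs.

Let $\delta(X)=\rho(V\setminus X)$ be the capacity leaving $X$. Following
\cite{bbf}, a nonempty set $X$ is \emph{in-solid} if $\rho(X')>\rho(X)$
for all nonempty proper subsets $X'$. \emph{Out-solid} sets are defined
in the same way with $\delta$. We need three standard uncrossing facts.

\begin{lemma}\label{lem:uncross}
The following hold in every directed graph.
\begin{enumerate}
\item If $X$ is in-solid and $Z$ meets $X$ without containing it, then
$\rho(X\cup Z)<\rho(Z)$.
\item An in-solid set $X$ and an out-solid set $Y$ are disjoint or
nested.
\item If $X_1,\dots,X_h$ have empty common intersection, where $h\ge2$,
then
\[
\sum_{i}\rho\Bigl(\,\bigcap_{j\ne i}X_j\Bigr)\le\sum_i\rho(X_i).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim follows from submodularity and
$\rho(X\cap Z)>\rho(X)$. For the second, submodularity applied to $X$ and
$V\setminus Y$ gives
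$\rho(X)+\delta(Y)\ge\rho(X\setminus Y)+\delta(Y\setminus X)$. This is
impossible if $X\cap Y$, $X\setminus Y$ and $Y\setminus X$ are all
nonempty. For the third, the sets on the left are pairwise disjoint, so
an arc enters at most one of them. An arc that enters
$\bigcap_{j\neq i}X_j$ also enters some $X_j$.
\end{proof}

\subsection{The Flow Order Lemma}\label{sec:flow-orders}

A linear order on $V$ is a \emph{flow order} if
$\lambda(u,v)\ge\lambda(v,u)$ whenever $u$ precedes $v$. Flow orders
always exist, as we show in the next subsection. They do not depend on
$k$ or $\ell$.

\begin{lemma}\label{lem:order}
Every flow order guides the family of in-solid sets. Its reverse guides
the family of out-solid sets.
\end{lemma}

The idea is to look at the first vertices of two sets that violate the
lemma. We show that each of them sends strictly more flow into the
intersection than the other does.

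\begin{proof}
The second statement is the first one applied to the reversed graph.
Suppose that $X$ and $Y$ are in-solid, that $I=X\cap Y$ is nonempty, and
that $x=\first(X)\notin Y$ and $y=\first(Y)\notin X$. We prove
\begin{equation}\label{eq:strict}
\max_{g\in I}\lambda(y,g)<\max_{g\in I}\lambda(x,g).
\end{equation}
The hypotheses are symmetric in $X$ and $Y$, so this is a contradiction.

For each $g\in I$, let $Z_g$ be the sink side of a minimum cut from $g$
to $x$. Thus $x\in Z_g$ and $g\notin Z_g$. Since $x$ precedes $g$, and
$Y$ contains $g$ but not $x$,
\begin{equation}\label{eq:z}
\rho(Z_g)=\lambda(g,x)\le\lambda(x,g)\le\rho(Y).
\end{equation}
Among these sets choose a minimal subfamily $Z_1,\dots,Z_r$ whose
intersection $D$ is disjoint from $I$. Then $r\geq 1$ and $x\in D$. By
minimality, each set $A_i=I\cap\bigcap_{j\ne i}Z_j$ is nonempty.

\emph{The set $D$ is disjoint from $Y$.} Suppose not. The sets
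$X,Y,Z_1,\dots,Z_r$ have empty common intersection, so
Lemma~\ref{lem:uncross}(3) gives
\[
\rho(X\cap D)+\rho(Y\cap D)+\sum_i\rho(A_i)
\le\rho(X)+\rho(Y)+\sum_i\rho(Z_i).
\]
The set $X\cap D$ is a nonempty proper subset of $X$. The sets $Y\cap D$
and $A_i$ are nonempty proper subsets of $Y$. By solidity and
\eqref{eq:z}, each term on the left exceeds the corresponding term on the
right, which is impossible.

\emph{We have $\rho(D)\le\rho(Z_1)$.} We now know that $Y,Z_1,\dots,Z_r$
have empty common intersection. Each set $Y\cap\bigcap_{j\ne i}Z_j$
contains $A_i$, so it is a nonempty subset of $Y$ and has entering
capacity at least $\rho(Y)$. Lemma~\ref{lem:uncross}(3) and \eqref{eq:z}
give
\[
\rho(D)+r\rho(Y)\le\rho(Y)+\sum_i\rho(Z_i)\le\rho(Z_1)+r\rho(Y).
\]

Finally, $D$ meets $X$ without containing it, so
$\rho(X\cup D)<\rho(D)$ by Lemma~\ref{lem:uncross}(1). The set $X\cup D$
contains $I$. It does not contain $y$, because $D$ is disjoint from $Y$.
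Hence, for every $g\in I$,
\[
\lambda(y,g)\le\rho(X\cup D)<\rho(Z_1)\le\max_{g'\in I}\lambda(x,g'),
\]
where the last step is \eqref{eq:z}. This proves \eqref{eq:strict}.
\end{proof}

\subsection{Computing a flow order}\label{sec:compute-order}

\begin{lemma}\label{lem:compute}
A flow order exists, and one can be computed with $2(n-1)$ maximum flows
and $O(nm+n^2\log n)$ additional time.
\end{lemma}

\begin{proof}
Imagine a list of all subsets of $V$, sorted by $\rho$, then by
cardinality, and then lexicographically. Associate with each vertex the
binary string that records which sets in the list contain it. Order the
vertices lexicographically by these strings, with $1$ before $0$. If $u$
precedes $v$, then the first set $Z$ that contains exactly one of them
contains $u$. Thus $\lambda(v,u)\le\rho(Z)$. The sink side of a minimum
cut from $u$ to $v$ also contains exactly one of them, so
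$\rho(Z)\le\lambda(u,v)$. We therefore have a flow order.

The strings are exponentially long, but the first position at which two
of them differ is easy to find. It is whichever of $M(u,V-v)$ and
$M(v,V-u)$ comes first in the list, and this costs two flows. We insert
the vertices into a compressed binary trie whose branching nodes store
sets. To insert $v$, descend by testing whether $v$ belongs to the stored
sets, until a leaf $u$ is reached. Compute the first set $Z$ that
separates $u$ and $v$. The sets on the path to $u$ appear in list order,
and we add a branching node for $Z$ at its place on this path, with $v$
as a new leaf. This is correct because $v$ agrees with $u$ on all sets
before $Z$, and the leaves below the new node other than $v$ agree with
$u$ up to and including $Z$. Binary search finds the place with
$O(\log n)$ comparisons of sets, each taking $O(n)$ time. At the end we
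read the order off the leaves.
\end{proof}

\subsection{Unit costs}\label{sec:unit}

From here on, a nonempty set $X$ is \emph{in-deficient} if $\rho(X)<k$,
\emph{out-deficient} if $\delta(X)<\ell$, and \emph{deficient} if it is
either. Cores are again the minimal deficient sets, and the
$(k,\ell)$-sources are the sets that meet all cores. An \emph{in-core} is
a core that is in-deficient. Every other core is an \emph{out-core}.
In-cores are in-solid and out-cores are out-solid. Distinct cores are not
nested, so by Lemma~\ref{lem:uncross}(2) every in-core is disjoint from
every out-core.

The two kinds of core call for opposite orders. We therefore run the
greedy algorithm twice, and from each run we keep only the vertices that
serve cores of the appropriate kind. The next lemma describes one run.

\begin{lemma}\label{lem:sweep}
Given any linear order, with at most $4n$ maximum flows we can compute a
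$(k,\ell)$-source $C$, and for each $v\in C$ a label \emph{in} or
\emph{out} and a deficient set $X_v$, such that:
\begin{enumerate}
\item $\first(X_v)=v$ and $X_v\cap C=\{v\}$;
\item if the label is \emph{in}, then $X_v$ is in-solid and every core
inside it is an in-core;
\item if the label is \emph{out}, then $X_v$ is out-solid and every core
inside it is an out-core.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with $C=V$ and scan the vertices from last to first. We maintain
that $C$ meets all deficient sets. At vertex $v$ let
$W=(V\setminus C)+v$. Every deficient subset of $W$ contains $v$. Compute
$A_v=M(v,W)$, and the corresponding set $B_v$ for $\delta$. Then $W$ has
an in-deficient subset exactly when $A_v$ is in-deficient, and an
out-deficient subset exactly when $B_v$ is out-deficient. If neither
holds, delete $v$ from $C$. Otherwise keep $v$. These tests use $2n$
flows.

Suppose $v$ is kept. The set $W$ contains no vertex before $v$, and no
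other vertex of the final set $C$. So the first property holds for every
deficient subset of $W$. If $A_v$ is in-deficient, then it is in-solid:
its proper subsets that contain $v$ have larger entering capacity by the
definition of $M(v,W)$, and its nonempty subsets that avoid $v$ are not
deficient. Likewise, if $B_v$ is out-deficient, then it is out-solid.

If only the test for $A_v$ succeeds, take $X_v=A_v$ and the label
\emph{in}. If only the test for $B_v$ succeeds, take $X_v=B_v$ and the
label \emph{out}. In either case $W$ has no deficient subset of the other
kind, so the remaining properties hold.

If both tests succeed, then $A_v$ and $B_v$ are nested by
Lemma~\ref{lem:uncross}(2). Let $W_v$ be the smaller one. We shrink it to
a core. For each $u\in W_v-v$ in turn, remove $u$ if what remains still
has a deficient subset, which takes two flows to decide. The final set is
a core. We take it as $X_v$ and label $v$ by its kind.

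To count these last flows, let $v$ and $v'$ be two vertices at which both
tests succeed. The sets $A_v$ and $B_{v'}$ are not nested, since
$v\in A_v\setminus B_{v'}$ and $v'\in B_{v'}\setminus A_v$. So they are
disjoint, and hence so are $W_v$ and $W_{v'}$. The shrinking therefore
uses at most $2n$ flows in total.
\end{proof}

\noindent\textbf{Theorem~\ref{thm:unit}.}
\emph{A minimum cardinality $(k,\ell)$-source of a directed graph can be
found deterministically with at most $10n$ maximum flow computations and
$O(nm+n^2\log n)$ additional time.}

\begin{proof}
Compute a flow order by Lemma~\ref{lem:compute}. Apply
Lemma~\ref{lem:sweep} to this order, and let $\Sin$ be the set of
vertices labelled \emph{in}. Apply it again to the reverse order, and let
$\Sout$ be the set of vertices labelled \emph{out}. We return
$\Sin\cup\Sout$. This takes at most $10n$ flows.

In either run, a core inside $X_v$ must meet $C$, and so it contains $v$.
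Thus every vertex of $C$ lies in a core of the kind given by its label.
In-cores are disjoint from out-cores, so an in-core can meet $C$ only in
vertices labelled \emph{in}. Hence $\Sin$ meets all in-cores. In the same
way $\Sout$ meets all out-cores, and the output is a $(k,\ell)$-source.

For optimality we show that the deficient sets $X_v$, for
$v\in\Sin\cup\Sout$, are pairwise disjoint. For two vertices of $\Sin$,
the sets are in-solid and neither contains the first vertex of the other.
They are disjoint by Lemma~\ref{lem:order}. The same argument with the
reverse order applies to two vertices of $\Sout$. If $v\in\Sin$ and
$v'\in\Sout$ and their sets intersect, then the sets are nested by
Lemma~\ref{lem:uncross}(2). A core inside the smaller one would be both
an in-core and an out-core, which is impossible. Every $(k,\ell)$-source
must meet all of these disjoint sets, so none is smaller than the output.
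\end{proof}

\subsection{Arbitrary costs}\label{sec:costs}

We first handle one direction by constructing a guide tree. We then use
the sets $\Sin$ and $\Sout$ to separate the two directions.

\begin{lemma}\label{lem:oneway}
A minimum cost $(k,0)$-source can be found in $2^{O(k)}n^{O(1)}$
randomized time and in $n^{O(k+1)}$ deterministic time.
\end{lemma}

\begin{proof}
We may assume $k\ge1$. This is source location with $d\equiv k$, and all
cores are in-solid. By Lemmas~\ref{lem:order} and~\ref{lem:compute} we
can compute an order that guides the in-solid sets. To apply
Lemma~\ref{lem:tree}, we need for each $v$ an in-solid set
$P_v\subseteq V_{\ge v}$ that contains every in-solid set with first
vertex $v$.

Start with $W=V_{\ge v}$. Let $A$ be an inclusionwise minimal minimizer
of $\rho$ over the nonempty subsets of $W$. It is one of the sets
$M(u,W)$, and it is in-solid. By Lemma~\ref{lem:uncross}(1), every
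in-solid subset of $W$ that meets $A$ is contained in $A$. If $v\in A$,
we take $P_v=A$. Otherwise no in-solid subset of $W$ that contains $v$
meets $A$, so we remove $A$ from $W$ and repeat. This takes polynomial
time. Lemma~\ref{lem:tree} now gives a guide tree, and
Lemma~\ref{lem:dp} applies.
\end{proof}

\noindent\textbf{Theorem~\ref{thm:directed}.}
\emph{A minimum cost $(k,\ell)$-source of a directed graph can be found
in $2^{O(k+\ell)}n^{O(1)}$ randomized time and in $n^{O(k+\ell)}$
deterministic time.}

\begin{proof}
Let $U_{\mathrm{in}}$ be the union of the in-cores and $U_{\mathrm{out}}$
the union of the out-cores. These two sets are disjoint. The proof of
Theorem~\ref{thm:unit} computes a set $\Sin\subseteq U_{\mathrm{in}}$
that meets all in-cores, and a set $\Sout\subseteq U_{\mathrm{out}}$ that
meets all out-cores.

Using Lemma~\ref{lem:oneway}, find a cheapest $(k,0)$-source $\Rin$ when
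the vertices of $\Sout$ are given cost zero. Using the same lemma in the
reversed graph, find a cheapest $(0,\ell)$-source $\Rout$ when the
vertices of $\Sin$ are given cost zero. We return
$(\Rin\setminus\Sout)\cup(\Rout\setminus\Sin)$.

Every in-core meets $\Rin$ and misses $\Sout$, and every out-core meets
$\Rout$ and misses $\Sin$. So the output is a $(k,\ell)$-source. Let
$S^*$ be an optimal one. The set $(S^*\cap U_{\mathrm{in}})\cup\Sout$
meets all cores, so in particular it is a $(k,0)$-source. Hence
$w(\Rin\setminus\Sout)\le w(S^*\cap U_{\mathrm{in}})$. In the same way
$w(\Rout\setminus\Sin)\le w(S^*\cap U_{\mathrm{out}})$. Adding the two
inequalities shows that the output costs at most $w(S^*)$.
\end{proof}

\section{Lower bounds}

Under the randomized Exponential Time Hypothesis, no algorithm decides in
$2^{o(N)}$ time whether an $N$-vertex graph of maximum degree $3$ has an
independent set of a given size \cite{ipz,js}. One reduction from this
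problem gives both lower bounds.

\medskip\noindent\textbf{Theorem~\ref{thm:lower}.}
\emph{Under the randomized Exponential Time Hypothesis, there is no
$2^{o(\Delta)}n^{O(1)}$ time algorithm for undirected source location,
and no $2^{o(k)}n^{O(1)}$ time algorithm for a minimum cost
$(k,0)$-source.}

\begin{proof}
Let $H$ have $N$ vertices and maximum degree $3$, and let $s\le N$ be the
target size. Give the edges of $H$ capacity $1$, and give its vertices
cost $1$ and demand $0$. Add a vertex $a$ with cost $s+1$ and demand
$6s$. Join each vertex $u$ of $H$ to $a$ by an edge of capacity
$6-\deg_H(u)$.

Let $S\subseteq V(H)$ span $e(S)$ edges of $H$. The edges leaving $S$
have total capacity $6|S|-2e(S)$. A flow to $a$ can saturate all of them,
because a vertex of $H$ outside $S$ receives at most $3$ units and its
edge to $a$ has capacity at least $3$. So $\lambda(S,a)=6|S|-2e(S)$. It
follows that the feasible sets of cost at most $s$ are exactly the
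independent sets of $H$ of size $s$. Since $\Delta=6s\le6N$, the first
claim follows.

For the second claim, put $k=6s$. Replace each edge by two opposite arcs,
and add an arc of capacity $k$ from $a$ to every other vertex. The new
arcs do not change $\lambda(S,a)$, and they ensure that
$\lambda(S,u)\ge\min\{\lambda(S,a),k\}$ for every $u$. Hence the
$(k,0)$-sources are exactly the feasible sets of the undirected instance.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{arata} K.~Arata, S.~Iwata, K.~Makino and S.~Fujishige.
Locating sources to meet flow demands in undirected networks.
\emph{J. Algorithms} 42, 2002.

\bibitem{bbf} M.~B\'ar\'asz, J.~Becker and A.~Frank.
An algorithm for source location in directed graphs.
\emph{Oper. Res. Lett.} 33, 2005.

\bibitem{brand} J.~van den Brand, L.~Chen, R.~Kyng, Y.~P. Liu, R.~Peng,
M.~Probst Gutenberg, S.~Sachdeva and A.~Sidford.
A deterministic almost-linear time algorithm for minimum-cost flow.
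\emph{FOCS}, 2023.

\bibitem{ch} C.~K. Cheng and T.~C. Hu.
Ancestor tree for arbitrary multi-terminal cut functions.
\emph{Ann. Oper. Res.} 33, 1991.

\bibitem{flsw} H.~Fleischmann, J.~Li, T.~Saranurak and B.~Wang.
Directed global minimum cut in almost-linear time.
arXiv:2610.10898, 2026.

\bibitem{flps} F.~V. Fomin, D.~Lokshtanov, F.~Panolan and S.~Saurabh.
Efficient computation of representative families with applications in
parameterized and exact algorithms. \emph{J. ACM} 63, 2016.

\bibitem{ho} J.~Hao and J.~B. Orlin.
A faster algorithm for finding the minimum cut in a directed graph.
\emph{J. Algorithms} 17, 1994.

\bibitem{vdhj} J.~van den Heuvel and M.~Johnson.
Transversals of subtree hypergraphs and the source location problem in
digraphs. \emph{Networks} 51, 2008.

\bibitem{ipz} R.~Impagliazzo, R.~Paturi and F.~Zane.
Which problems have strongly exponential complexity?
\emph{J. Comput. Syst. Sci.} 63, 2001.

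\bibitem{ito} H.~Ito, K.~Makino, K.~Arata, S.~Honami, Y.~Itatsu and
S.~Fujishige. Source location problem with flow requirements in directed
networks. \emph{Optim. Methods Softw.} 18, 2003.

\bibitem{js} D.~S. Johnson and M.~Szegedy.
What are the least tractable instances of max independent set?
\emph{SODA}, 1999.

\bibitem{kn} G.~Kortsarz and Z.~Nutov.
A note on two source location problems.
\emph{J. Discrete Algorithms} 6, 2008.

\bibitem{kw} S.~Kratsch and M.~Wahlstr\"om.
Representative sets and irrelevant vertices: new tools for kernelization.
\emph{J. ACM} 67, 2020.

\bibitem{lovasz} L.~Lov\'asz. Flats in matroids and geometric graphs.
In \emph{Combinatorial Surveys}, Academic Press, 1977.

\bibitem{marx} D.~Marx.
A parameterized view on matroid optimization problems.
\emph{Theoret. Comput. Sci.} 410, 2009.

\bibitem{orlin} J.~B. Orlin. Max flows in $O(nm)$ time, or better.
\emph{STOC}, 2013.

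\bibitem{smf} M.~Sakashita, K.~Makino and S.~Fujishige.
Minimum cost source location problems with flow requirements.
\emph{Algorithmica} 50, 2008.

\bibitem{smnf} M.~Sakashita, K.~Makino, H.~Nagamochi and S.~Fujishige.
Minimum transversals in posimodular systems.
\emph{SIAM J. Discrete Math.} 23, 2009.

\bibitem{tamura} H.~Tamura, M.~Sengoku, S.~Shinoda and T.~Abe.
Some covering problems in location theory on flow networks.
\emph{IEICE Trans. Fundamentals} E75-A, 1992.

\end{thebibliography}
\end{document}
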